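\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ip}{\int\!\frac{d^4p}{(2\pi)^4}\,}
\begin{document}

\begin{center}
{\Large\bf How large is the rescaling of the scalar condensate?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}
Simulations of four-dimensional $\Phi^4$ theory suggest that the rescaling
$Z_\varphi$ of the condensate outgrows the rescaling $Z_{\rm prop}$ of the
fluctuations. This disputed effect has been proposed as a link between the
Fermi and Planck scales. We define $Z_\varphi/Z_{\rm prop}$ through the shift
of the inverse propagator from its critical value. For the Ising limit, where
the simulations were made, we prove that its momentum average diverges in the
continuum limit, apart from a possible exceptional set of couplings of
vanishing logarithmic density. We then compute its momentum dependence in the
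$O(N)$ model, summing all leading logarithms. It grows as $(\ln\Lambda)^{2/3}$
for one component and as $(\ln\Lambda)^{5/6}$ for four, and not as the
conjectured $\ln\Lambda$. The effect is a shift of the mass at short
distances. It neither rescales the Fermi constant nor produces a second
Higgs particle.
\end{abstract}
\vskip 30pt

Our purpose is to determine how the rescaling of the `Higgs condensate'
depends on the cutoff $\Lambda$. Van der Bij \cite{bij} has argued that this
rescaling becomes arbitrarily large in the continuum limit, and that it may be
the origin of the ratio between the Planck and Fermi scales. The first
statement rests on approximate effective potentials and on simulations, and
has remained controversial. We shall prove a precise version of it, compute
the rate of growth, and then see what is left of the second statement.
Throughout we work with the pure scalar theory.

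Consider the Ising limit on the lattice ${\mathbb Z}^4$ with unit spacing,
\begin{equation}
S=-\beta\sum_{\langle xy\rangle}\Phi(x)\Phi(y)-h\sum_x\Phi(x),
\qquad \Phi(x)=\pm1 .
\end{equation}
For $\beta>\beta_c$ we take the state obtained as $h\downarrow0$. It has a bare
condensate $v=\langle\Phi\rangle$, a connected propagator $G(p)$ and a
susceptibility $\chi=G(0)$. The continuum limit is $v\to0$. The two rescalings
are obtained by fitting the propagator at $p\ne0$,
\begin{equation}
\label{fit}
G(p)\simeq\frac{Z_{\rm prop}}{\hat p^2+M_h^2},\qquad Z_\varphi=M_h^2\chi ,
\qquad \hat p^2=2\sum_\mu(1-\cos p_\mu).
\end{equation}

Consoli and Stevenson \cite{cs} predicted $Z_\varphi\sim\ln\Lambda$ with
$Z_{\rm prop}$ finite. A rising $Z_\varphi$ was indeed seen in the broken
phase, and none in the symmetric phase \cite{cccs}. More recently the effect
has been interpreted as a second mass of the Higgs field, near 700 GeV
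\cite{cc}. On the other side, Balog et al.\ \cite{balog} found the broken phase
to be consistent with the conventional renormalization group analysis
\cite{lw}, in which a single rescaling suffices. Stevenson \cite{stev} in turn
pointed to deviations from the form (\ref{fit}) that increase towards the
continuum limit. The triviality theorem of \cite{adc} concerns
$\beta\le\beta_c$ and does not decide the matter.

To make the question precise we must remove one artefact. The propagator
$G_c$ at the critical point need not be exactly free, and a fit would read any
such deviation as a mass. We therefore subtract it and define
\begin{equation}
\label{zeta}
\zeta(p)=\chi\left[\frac1{G(p)}-\frac1{G_c(p)}\right].
\end{equation}
Where (\ref{fit}) holds, with the same $Z_{\rm prop}$ at $\beta$ and $\beta_c$,
one has $\zeta=Z_\varphi/Z_{\rm prop}$. Always $\zeta(0)=1$, and a free
propagator gives $\zeta\equiv1$. Let $\bar\zeta$ be the mean of $\zeta(p)$ over
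the Brillouin zone with the positive weight $\hat p^2G(p)G_c(p)$. There are two
results.

\medskip
a) {\it Regard $\bar\zeta$ as a function of $v$, and let $K$ be any constant.
The fraction of the interval $u\le v\le u\ln(1/u)$, measured with $dv/v$, on
which $\bar\zeta\le K$ tends to zero as $u\to0$. In particular $\bar\zeta$ is
unbounded in the continuum limit.}

\medskip
b) Let $m$ be the physical mass, $\lambda(\mu)$ the running coupling and
$r=\lambda(p)/\lambda(m)$. For $m\ll p\ll\Lambda$ the leading logarithms sum to
\begin{equation}
\label{ising}
\zeta=2r^{2/3}-r^{1/3}\quad\mbox{(broken phase)},\qquad
\zeta=1-(r^{1/3}-1)^2\quad\mbox{(symmetric phase)}.
\end{equation}
For the Higgs field of the $O(4)$ model the corresponding result is
\begin{equation}
\label{o4}
\zeta=\tfrac34\,r^{5/6}+\tfrac14\,r^{1/2}(1+\ln r).
\end{equation}

\medskip\noindent
Statement a) is a theorem and uses no expansion in the coupling. Statement b)
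is a result of renormalization group improved perturbation theory.

The proof of a) uses the Griffiths and GHS inequalities \cite{gks,ghs}, the
Lee--Yang theorem \cite{ly}, and three groups of further known results. Below,
$c$ and $C$ are positive constants which may change from line to line.

First, $v$ vanishes at $\beta_c$ and is continuous and increasing above it
\cite{ads,raoufi}, and $\chi$ is finite for $\beta>\beta_c$ \cite{dgr}. The
infrared bound \cite{fss} gives $G(p)\le1/(\beta\hat p^2)$ for $p\neq0$,
including at $\beta_c$.

Second, let $\varphi(\beta,h)=\langle\Phi\rangle$, and let $H(\varphi)$ be the
inverse of the increasing function $h\mapsto\varphi(\beta_c,h)$. The effective
potential at the critical point is $V_c(\varphi)=\int_0^\varphi H$. Aizenman and
Fern\'andez \cite{af} proved
$ch^{1/3}\le\varphi(\beta_c,h)\le Ch^{1/3}|\ln h|$ for small $h$. Hence for
small $\varphi$
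\begin{equation}
\label{af}
c\,\varphi^3/\ln^3(1/\varphi)\le H(\varphi)\le C\varphi^3 .
\end{equation}

Third, for $\beta'\le\beta_c$ and $h=0$ put
$D(x)=\langle\Phi(0)\Phi(x)\rangle$ and $B_n=\sum_{|x|_\infty\le n}D(x)^2$. The
connected four-point function $U_4\le0$ obeys the tree bound \cite{aiz}
\begin{equation}
\label{tree}
|U_4(x_1,\dots,x_4)|\le2T,\qquad T=\sum_y\prod_{i=1}^4D(x_i-y).
\end{equation}
If $n$ does not exceed the correlation length, and the four points are at
mutual distances larger than $n$, then by Theorem 1.3 of Aizenman and
Duminil-Copin \cite{adc}
\begin{equation}
\label{improved}
|U_4|\le C\,B_n^{-c}\,T .
\end{equation}
Duminil-Copin and Panis \cite{dp} proved that $B_n\to\infty$ as $n\to\infty$ at
$\beta_c$. As $\beta'\uparrow\beta_c$ the correlation length diverges, and the
susceptibility $X=\sum_xD(x)$ increases continuously to infinity \cite{aiz}.

We start from two exact sum rules. Let $e$ be the expectation value of
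$\Phi(x)\Phi(y)$ on a link, and $\Delta e=e(\beta)-e(\beta_c)$. Since
$\Phi^2=1$, the integral of $G$ over the zone is $1-v^2$ and that of
$\hat p^2G$ is $8(1-e)$. As $GG_c\,\zeta=\chi(G_c-G)$, it follows that
\begin{equation}
\label{sum}
\ip GG_c\,\zeta=\chi v^2,\qquad \ip \hat p^2GG_c\,\zeta=8\chi\,\Delta e .
\end{equation}
By the infrared bound the total weight $\int\hat p^2GG_c$ is at most
$\beta_c^{-2}\int\hat p^{-2}$, which is finite. Therefore
\begin{equation}
\label{start}
\bar\zeta\ge c\,\chi\,\Delta e .
\end{equation}
We show in four steps that the right-hand side is large. Put
$\epsilon=\beta-\beta_c$ and assume $\beta\le2\beta_c$ and $v<1/2$.

i) We bound $\Delta e$ from below, by a convexity argument of the kind
introduced in \cite{grif}. The pressure $P(\beta,h)$, the logarithm of the
partition function per site, is jointly convex. A translation invariant state
supplies a supporting plane with slopes $(4e,v)$. The planes at $(\beta,0)$ and
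$(\beta_c,0)$ give
\[
P(\beta_c,h)\ge P(\beta,0)-4\epsilon\,e(\beta)+vh,\qquad
P(\beta,0)\ge P(\beta_c,0)+4\epsilon\,e(\beta_c).
\]
Add these and choose $h=H(v)$. The result is
\begin{equation}
\label{convex}
4\epsilon\,\Delta e\ge vH(v)-\int_0^{H(v)}\!\varphi(\beta_c,h)\,dh=V_c(v).
\end{equation}
Next, in a finite box with plus boundary conditions, $de/d\beta$ is a sum of
link-link covariances. They are non-negative by Griffiths' inequality, and the
diagonal one equals $1-e^2$. Integrating and removing the box we get
$\Delta e\ge(1-e(\beta)^2)\,\epsilon\ge c\,\epsilon$. This eliminates $\epsilon$
from (\ref{convex}):
\begin{equation}
\label{energy}
(\Delta e)^2\ge c\,V_c(v)\ge \frac c2\,v\,H(v/2).
\end{equation}

ii) We bound $\chi$ from below. By the GHS inequality $\varphi(\beta,h)$ is
concave for $h>0$, and by Griffiths' inequality it increases with $\beta$. So
$\varphi(\beta_c,h)\le\varphi(\beta,h)\le v+\chi h$. At $h=H(2v)$ this reads
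$\chi\ge v/H(2v)$. Together with (\ref{start}) and (\ref{energy}) we obtain
\begin{equation}
\label{master}
\bar\zeta^{\,2}\ \ge\ c\;\frac{v^3}{H(2v)}\;\frac{H(v/2)}{H(2v)} .
\end{equation}
The broken phase has now been eliminated in favour of the critical potential.
For a purely quartic $V_c$ the right-hand side would be constant.

iii) We show that the first factor diverges, that is
\begin{equation}
\label{flat}
H(\varphi)/\varphi^3\to0\qquad(\varphi\to0).
\end{equation}
For $\beta'<\beta_c$ let $\bar U=\sum_{x_2,x_3,x_4}|U_4(0,x_2,x_3,x_4)|$. Fix
$n$, and take $\beta'$ so close to $\beta_c$ that (\ref{improved}) applies. The
terms in which all distances exceed $n$ contribute at most $CB_n^{-c}X^4$. In
every other term one of the six pairs of points is within distance $n$. For
these we use (\ref{tree}) and $\sum_yD(y)D(x-y)\le X$, and find a total of at
most $12(2n+1)^4X^3$. Letting first $\beta'\uparrow\beta_c$ and then
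$n\to\infty$ gives
\begin{equation}
\label{g}
\bar U/X^4\to0\qquad(\beta'\uparrow\beta_c).
\end{equation}

We now use the zeros of the partition function, as in \cite{newman}. In a box
with free boundary conditions the partition function is proportional to
$\prod_j(1+h^2/h_j^2)$ with real $h_j$. The total magnetization is thus
$\sum_j2h/(h_j^2+h^2)$, and for $h>0$ each term is at least
$2h/h_j^2-2h^3/h_j^4$. The magnetization therefore lies above its Taylor
polynomial of third order. The coefficients per site converge as the box grows,
by dominated convergence with (\ref{tree}). Hence
\begin{equation}
\label{taylor}
\varphi(\beta_c,h)\ge\varphi(\beta',h)\ge Xh-\tfrac16\bar Uh^3 .
\end{equation}
Fix $\delta>0$. For small $\varphi$ put $h=\delta\varphi^3$, and choose $\beta'$
so that $X=2/(\delta\varphi^2)$. The right-hand side of (\ref{taylor}) becomes
\[
\varphi\left[\,2-\frac{8}{3\delta}\,\frac{\bar U}{X^4}\right].
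\]
By (\ref{g}) this exceeds $\varphi$ once $\varphi$ is small enough. Then
$H(\varphi)\le\delta\varphi^3$, which proves (\ref{flat}).

iv) It remains to show that the second factor in (\ref{master}) is rarely
small. Let $q(v)=\ln[H(2v)/H(v/2)]\ge0$ and $\ell=\ln(1/u)$. The integral of
$q$ telescopes, and with (\ref{af}) we find
\begin{equation}
\int_u^{u\ell}q\,\frac{dv}v
=\left(\int_{u\ell/2}^{2u\ell}-\int_{u/2}^{2u}\right)\ln H\,\frac{d\varphi}\varphi
\le\ln4\;\ln\frac{H(2u\ell)}{H(u/2)}\le\ln4\;(6\ln\ell+C).
\end{equation}
The interval has measure $\ln\ell$, so for small $u$ the mean of $q$ is below 9.
For any $Q>0$, the inequality $q>Q$ then holds on a fraction at most $9/Q$ of
the interval. On the remainder $\bar\zeta^2\ge c\,e^{-Q}v^3/H(2v)$, which by
(\ref{flat}) exceeds $K^2$ when $u$ is small. Since $Q$ is arbitrary, this
completes the proof of a).

The divergence does not come from momenta near the mass. By the infrared bound,
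the region $\hat p^2\le\kappa^2$ contributes at most $C\chi\kappa^4$ to the
second sum rule. We can therefore omit all momenta with
$\hat p^2\le c\sqrt{\Delta e}$ and lose at most half of $\bar\zeta$. When
$\chi\Delta e$ is large, this threshold lies far above $1/\chi$.

The proof shows that the effect is tied to the energy. That the propagator at
large momentum carries the singularity of the energy was observed by Fisher
and Langer \cite{fl}, and derived from the short distance expansion in
\cite{baz,blz}. We obtain b) by applying this method at the critical dimension.
We have not seen the resulting formulas, or their relation to $Z_\varphi$, in
the literature.

Take $N$ components and the Euclidean Lagrangian
\begin{equation}
{\cal L}=\tfrac12(\partial\Phi)^2+\tfrac12\,t\,\Phi^2
+\tfrac12\,\tau_{ab}\Phi_a\Phi_b+\frac\lambda{24}(\Phi^2)^2+\Omega .
\end{equation}
We use minimal subtraction, so that the critical theory has $t=0$. The traceless
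matrix $\tau$ is a source, kept to first order and set to zero at the end. The
one-loop equations are the standard ones \cite{lk,zj},
\begin{equation}
\label{rg}
48\pi^2\,\mu\frac d{d\mu}\,(\lambda,\;t,\;\tau,\;\Omega)
=\left((N+8)\lambda^2,\;(N+2)\lambda t,\;2\lambda\tau,\;\tfrac32Nt^2\right).
\end{equation}
The anomalous dimension of $\Phi$ is of order $\lambda^2$. Integrated between
$m$ and $p$, it changes the normalization of the field only by
$1+O(\lambda(p))$.

For $p\gg m$ the leading difference between $G$ and $G_c$ comes from the
operators of dimension two, which are $t$ and $\Phi_a\Phi_b$. If we renormalize
at $\mu=p$, their coefficients contain no large logarithms and can be taken at
lowest order:
\begin{equation}
\label{ope}
G^{-1}_{ab}(p)-G_c^{-1}(p)\,\delta_{ab}
=t\,\delta_{ab}+\frac\lambda6\left(\langle\Phi^2\rangle\,\delta_{ab}
+2\langle\Phi_a\Phi_b\rangle\right).
\end{equation}
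From now on $t$, $\tau$ and $\lambda$ without an argument refer to $\mu=p$. All
logarithms of $p/m$ reside in the expectation values. These are derivatives of
the vacuum energy with respect to $t$ and $\tau$, and the vacuum energy is given
by the classical potential with the parameters run down to $\mu=m$. Define
\[
\theta=\frac{N+2}{N+8},\qquad \theta'=\frac2{N+8},\qquad
I(r)=\int_1^r y^{-2\theta}\,dy .
\]
Integration of (\ref{rg}) gives
\begin{equation}
\label{pot}
V=\tfrac12\,r^{-\theta}t\,\varphi^2+\tfrac12\,r^{-\theta'}\tau_{ab}\varphi_a\varphi_b
+\frac{\lambda}{24\,r}\,(\varphi^2)^2-\frac{3N\,t^2}{2(N+8)\lambda}\,I(r)+\Omega(p).
\end{equation}
The last but one term is the running of $\Omega$, and it is as important as the
others. We differentiate at fixed $r$, since the dependence of $r$ on $t$ gives
terms smaller by a factor $\lambda(m)$. At the minimum $\varphi_a=vn_a$, with
$n$ a unit vector, we obtain
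\begin{equation}
\label{vev}
\langle\Phi^2\rangle=r^{-\theta}v^2-\frac{6N\,t\,I(r)}{(N+8)\lambda},\qquad
\Big\langle\Phi_a\Phi_b-\frac{\delta_{ab}}N\Phi^2\Big\rangle
=r^{-\theta'}v^2\Big(n_an_b-\frac{\delta_{ab}}N\Big).
\end{equation}

We divide (\ref{ope}) by $m^2$. For $N=1$ the result is the $\zeta$ of
(\ref{zeta}). For $N>1$ we take it as the definition of $\zeta$, because the
Goldstone bosons make the longitudinal susceptibility infinite. In the
symmetric phase $v=0$ and $t=m^2r^\theta$, so that
\begin{equation}
\label{sym}
\zeta_{\rm sym}=r^\theta\,[\,1-\theta I(r)\,].
\end{equation}
In the broken phase, minimization of (\ref{pot}) gives
$t=-\frac12m^2r^\theta$ and $\lambda v^2=3m^2r$. For the Higgs and Goldstone
directions we then find
\begin{equation}
\label{general}
\zeta_H=\zeta_0+\frac{N-1}N\,r^{1-\theta'},\qquad
\zeta_G=\zeta_0-\frac1N\,r^{1-\theta'},\qquad
\zeta_0=\frac{N+2}{2N}\,r^{1-\theta}-\tfrac12\,\zeta_{\rm sym}.
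\end{equation}
For $N=1$ one has $I=3(r^{1/3}-1)$, which gives (\ref{ising}). For $N=4$ one has
$I=\ln r$, which gives (\ref{o4}). Each term has corrections of relative order
$\lambda(p)$ and, up to logarithms, of order $m^2/p^2$ and $p^2/\Lambda^2$.
The formulas do not require $r$ to be close to one.

There are several checks. At $r=1$ we have $\zeta_H=1$ and $\zeta_G=0$, as the
Goldstone theorem demands. For $N=1$ the first order is
$\zeta-1=3\lambda\ln(p/m)/16\pi^2$, which is the logarithm of the one-loop
bubble with two vertices $\lambda v$.

A check to all orders comes from the first sum rule in (\ref{sum}), which was
not used in the derivation. For fields of fixed length it states that the
integral of $G_c-G$, summed over components, equals $v^2$. In this limit
$s=1/r$ falls linearly in $\ln p$, from 1 at the mass to 0 at the cutoff. At
leading logarithmic order the sum rule therefore requires
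\[
\frac{6m^2}{(N+8)\lambda(m)}\int_0^1[\zeta_H+(N-1)\zeta_G]\,ds
=\frac{3m^2}{\lambda(m)},\qquad \int_0^1\zeta_{\rm sym}\,ds=0 .
\]
Now $\int_0^1r^\theta ds=1/(1-\theta)$ and
$\int_0^1r^\theta I\,ds=1/[\theta(1-\theta)]$, so the second relation holds. The
integral in the first is then $(N+2)/2\theta=(N+8)/2$, as required, for every $N$.
Finally, the known laws $\chi\sim|\ln\epsilon|^{1/3}/\epsilon$ and
$\Delta e\sim\epsilon|\ln\epsilon|^{1/3}$ for $N=1$ \cite{lk}, inserted in the
second sum rule, reproduce the exponent $2/3$.

We can now see why the two sides reached different conclusions. From (\ref{rg}),
\begin{equation}
\label{r}
r=1+\frac{N+8}{48\pi^2}\,\lambda(p)\,\ln\frac pm .
\end{equation}
If the continuum limit is taken at fixed $p/m$, then $\lambda(p)\to0$, $r\to1$
and $\zeta\to1$. There is a single rescaling, as in \cite{lw,balog}. If it is
taken at fixed lattice momentum, as in a fit over the Brillouin zone, then
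$\lambda(p)$ stays fixed and $r$ grows like $\ln(\Lambda/m)$. In that case
\begin{equation}
\label{growth}
\frac{Z_\varphi}{Z_{\rm prop}}\propto\Big(\ln\frac\Lambda m\Big)^{2/3}\quad(N=1),
\qquad
\frac{Z_\varphi}{Z_{\rm prop}}\propto\Big(\ln\frac\Lambda m\Big)^{5/6}\quad(N=4).
\end{equation}

The contrast between the two phases also follows. By (\ref{ising}) the effect is
of first order in $r-1$ in the broken phase and of second order in the symmetric
phase. At $r=1.3$, for instance, $\zeta$ equals $1.29$ in the one and $0.99$ in
the other. Much closer to the critical point, for $r>8$, the symmetric phase
should show a negative $\zeta$. This agrees with the exact sum rule, since
$\Delta e<0$ there. The comparison with the existing data is only qualitative,
because $\lambda(p)$ is not small at the momenta that were fitted.

The large fitted mass is not the mass of a particle. The expressions for $\zeta$
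in the broken phase in (\ref{ising}) and (\ref{o4}) are concave in $r$, with
value and slope one at $r=1$, so $\zeta\le r$. By (\ref{r}) the term $m^2\zeta$
grows at most logarithmically with $p$. It cannot cancel $p^2$ for $|p|\gg m$,
and the propagator has no second pole in the range where (\ref{ope}) applies.
Nor does $\zeta$ enter the Fermi constant. That is fixed by $v$ and by the
residue of the Goldstone pole at $p=0$, which differs from $Z_{\rm prop}$ only
by terms of order $\lambda$.

We come finally to gravity. In \cite{bij} the rescaling was represented by the
operator $(\partial_\mu|\Phi|^2)^2$ with a very large coefficient. This operator
arises from a coupling $\xi\,\Phi^\dagger\Phi R$ after a Weyl transformation. At
tree level it changes the inverse Higgs propagator to $Ap^2+V''$, with $A$
large. In (\ref{fit}) this gives $Z_{\rm prop}=1/A$ and $M_h^2=V''/A$, and hence
$Z_\varphi=Z_{\rm prop}$. The operator thus describes a different effect from
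the one found here, which is a nearly constant shift of the inverse propagator.

The sizes do not match either. To induce the Planck mass one needs
$\xi\simeq10^{32}$. In the pure $O(4)$ theory with $m=125$ GeV and $v=246$ GeV,
Eqs.~(\ref{o4}) and (\ref{r}) give $r\simeq4$ and $\zeta\simeq3$ at the Planck
scale. A large $\xi$ must therefore be put in by hand. By itself it is excluded
by the measured Higgs couplings \cite{ac}, although it can be reconciled with
them by adding an $R^2$ term \cite{shtanov}.

Some points remain open. The theorem allows a sparse set of exceptional
couplings, which we expect to be absent. It gives no rate, and it does not say
how the shift of the inverse propagator divides between the mass and the
residue. For these questions, and for $N>1$, we rely on the renormalization
group. Gauge and Yukawa couplings modify (\ref{rg}) and (\ref{ope}), and have
not been included. A direct test of (\ref{ising}) would be to measure $\zeta(p)$
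on both sides of the transition, with $G_c$ taken from the same lattice action.

\end{document}
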